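\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A cell decomposition of $\Mb_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

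\begin{abstract}
We show that the moduli space $\Mb_{0,n}$ of stable rational curves is a
disjoint union of locally closed affine spaces over $\Z$, and we give the cells
and their coordinates explicitly. As applications, we obtain a torification of
$\Mb_{0,n}$ and cell decompositions of the Chen--Gibney--Krashen spaces and of
the Fulton--MacPherson spaces of flag varieties and of smooth projective toric
varieties.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A smooth projective variety on which a torus acts with finitely many fixed points
decomposes into affine spaces \cite{BB}. The moduli space $\Mb_{0,n}$ has the
cohomology of such a variety \cite{Keel}, but for $n\geq5$ it carries no
nontrivial torus action. Its stratification by dual trees does not help directly,
since the open stratum is the complement of a hyperplane arrangement. So one may
ask whether $\Mb_{0,n}$ can be cut into affine spaces, or at least into tori.

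The second question comes from geometry over $\F_1$, where a decomposition into
split tori over $\Z$ is called a torification \cite{LL}. The closest earlier
result that we know is due to Manin and Marcolli \cite{MM}. They equipped
$\Mb_{0,n}$ with a weaker structure, a constructible torification, in which
complements of torified subsets are allowed as pieces. This leaves open whether
an actual torification exists.

Our main result, Theorem \ref{th-main}, answers both questions affirmatively for
all $n$. Every cell is a union of strata, and the cells are indexed by a simple
class of rooted trees. After recalling the boundary structure in Section
\ref{trees}, we construct an open subscheme $\A^{n-3}_\Z\subseteq\Mb_{0,n}$ in
Section \ref{big}. All other cells are products of such open subschemes, and the
point is to choose them so that they neither overlap nor leave gaps. As an
application, Theorem \ref{th-FM} treats the spaces $T_{d,n}$ of \cite{CGK} and
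the configuration spaces $X[n]$ of \cite{FM}, where products of the $\Mb_{0,k}$
occur as fixed loci.

We do not obtain an affine paving in the stronger sense of a filtration by closed
subsets. For $n\geq7$, our cells cannot be arranged in such a filtration, see
Section \ref{app}, and we do not know whether a paving exists.

\section{Stable curves and their trees}\label{trees}

Unless stated otherwise, we work over $\Z$. We write $[m]:=\{1,\ldots,m\}$.

\begin{definition}\label{def-cell}
A {\em cell decomposition} of a scheme $X$, over $\Z$ or over a field, is a finite
family of locally closed subschemes $Z_i\cong\A^{d_i}$ such that every point of
$X$ lies in exactly one of them. Replacing $\A^{d_i}$ by $\Gm^{d_i}$ gives the
notion of a {\em torification}. A cell decomposition is an {\em affine paving} if
it can be numbered so that all unions $Z_1\cup\ldots\cup Z_i$ are closed.
\end{definition}

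\begin{definition}\label{def-tree}
A {\em tree} on a finite set $C\neq\emptyset$ is a family $\tau$ of nonempty
subsets of $C$ which contains $C$ and all singletons, and in which any two members
are nested or disjoint. The singletons are the {\em leaves}, the other members are
the {\em vertices}, and $C$ is the {\em root}. The {\em inputs} of a vertex $v$ are
the maximal members of $\tau$ properly contained in $v$. They form a partition
$\inp_\tau(v)$ of $v$ into at least two parts.
\end{definition}

For $w\in\tau$, the members contained in $w$ form a tree $\tau|_w$ on $w$. If
$\sigma\subseteq\tau$ are trees on $C$, then every vertex $w$ of $\tau$ is a union
of at least two inputs of the smallest vertex of $\sigma$ containing $w$. For a
vertex $v$ of $\sigma$, let $\tau_v$ be the tree on the set $\inp_\sigma(v)$
consisting of those sets of inputs whose union lies in $\tau$. Then
$\tau\mapsto(\tau_v)_v$ identifies the trees containing $\sigma$ with the tuples
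of trees on the sets $\inp_\sigma(v)$.

For $\#C\geq2$, let $\Mb_C$ be the moduli space of stable curves of genus zero
marked by $C\sqcup\{\infty\}$. Thus $\Mb_{0,n}=\Mb_{[n-1]}$. The scheme $\Mb_C$ is
smooth and projective of relative dimension $\#C-2$. Its open part $M_C$
parametrizes tuples $(x_i)_{i\in C}$ of distinct points of $\A^1$ up to affine
transformations. Every point $p\in\Mb_C$ determines a tree $\tau(p)$ on $C$: each
component of the geometric curve contributes the set of markings in $C$ which, seen
from $\infty$, lie on or beyond it. We use the following two facts from
\cite{Knudsen}.

\begin{enumerate}
\item[(K1)]
For every tree $\sigma$ on $C$, gluing defines a closed embedding
\[
\gamma_\sigma:\prod_{v\text{ vertex of }\sigma}\Mb_{\inp_\sigma(v)}
\hookrightarrow\Mb_C
\]
with image $\{p\mid\tau(p)\supseteq\sigma\}$. If $p=\gamma_\sigma((p_v)_v)$ is a
geometric point, then $\tau(p_v)=\tau(p)_v$.
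\item[(K2)]
For $\#C\geq3$ and $c\in C$, the forgetful map $\pi:\Mb_C\to\Mb_{C\setminus c}$ is
the universal curve. A smooth unmarked point of a fiber becomes the marking $c$,
while at a node or a marked point one inserts a new component carrying $c$. The
vertices of $\tau(\pi(p))$ are those sets $v\setminus c$ with $v\in\tau(p)$ which
have at least two elements.
\end{enumerate}

The complement of $M_C$ is the union of the prime divisors
$D_I:=\{p\mid I\in\tau(p)\}$ for $I\subsetneq C$ with $\#I\geq2$. Near the generic
point of $D_I$, one may write $x_a=y+t\,y_a$ for $a\in I$, where $t$ is a local
equation of $D_I$. Hence, if $\sum e_{ab}=0$, then the unit
$\prod_{a<b}(x_a-x_b)^{e_{ab}}$ on $M_C$ satisfies
\begin{equation}\label{eq-ord}
\operatorname{ord}_{D_I}\prod_{a<b}(x_a-x_b)^{e_{ab}}
=\sum_{a<b,\;a,b\in I}e_{ab}.
\end{equation}

\section{The big cell of $\Mb_{0,n}$}\label{big}

Let $C$ be a totally ordered set with at least two elements.

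\begin{definition}\label{def-initial}
A subset $I\subseteq C$ is {\em almost initial} if $\#I\geq2$ and
$I\setminus\{\max I\}$ is an initial segment of $C$. We denote by
$U_C\subseteq\Mb_C$ the complement of all those $D_I$ for which $I$ is not almost
initial.
\end{definition}

Thus $p\in U_C$ if and only if all vertices of $\tau(p)$ are almost initial. For
$C=[m]$, the almost initial sets are the sets $[k]\cup\{i\}$ with $1\leq k<i\leq m$.

\begin{lemma}\label{lem-initial}
Let $I\subseteq J\subseteq C$ with $\#I\geq2$.
\begin{enumerate}
\item
The set $I$ is almost initial in $C$ if and only if its second largest element is
smaller than every element of $C\setminus I$. In this case, $\min C\in I$.
\item
If $I$ is almost initial in $C$, then it is so in $J$.
\item
If $I$ is almost initial in $J$, and $J$ is so in $C$, then $I$ is almost initial
in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
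Parts (1) and (2) follow at once from the definition. In (3), the set
$I\setminus\{\max I\}$ is an initial segment of $J$ which does not contain
$\max J$. So it is an initial segment of $J\setminus\{\max J\}$, hence of $C$.
\end{proof}

\begin{proposition}\label{prop-big}
Let $C=[m]$ and $P_j:=\prod_{i>j}(x_j-x_i)$. The functions
\[
z_j:=(x_j-x_{j+1})\,\frac{P_{j+2}}{P_{j+1}}\qquad(j=1,\ldots,m-2)
\]
define an isomorphism $U_C\xrightarrow{\ \sim\ }\A_\Z^{m-2}$.
\end{proposition}

\begin{proof}
For $m=2$, both sides are $\Spec\Z$. Let $m\geq3$, put $C':=\{2,\ldots,m\}$, and
let $\pi$ forget the marking $1$. By induction, $U':=U_{C'}$ is an affine space
with coordinates $z_2,\ldots,z_{m-2}$.

A set $I\subseteq C$ with $\#I\geq2$ is almost initial if and only if $1\in I$ and
either $\#I=2$ or $I\setminus1$ is almost initial in $C'$. By (K2), this gives
\[
U_C=\{p\in\pi^{-1}(U')\mid\text{every vertex of $\tau(p)$ contains }1\}.
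\]
Let $p'$ be a geometric point of $U'$. All vertices of $\tau(p')$ contain $2$, so
they are totally ordered by inclusion. Therefore, the curve $\pi^{-1}(p')$ is a
chain of lines with the marking $\infty$ on the first component and the marking
$2$ on the last one. Call the last component $L$. Let $a\in L$ be its node if the
chain is reducible, and let $a:=\infty$ otherwise. If the marking $1$ is inserted
at a point of $L\setminus\{a\}$, marked or not, then it belongs to all vertices of
the resulting tree. If it is inserted anywhere else, then it does not belong to
the vertex given by $L$. Hence
\[
U_C\cap\pi^{-1}(p')=L\setminus\{a\}.
\]

Denote by $s_2$ and $s_\infty$ the sections of $\pi^{-1}(U')\to U'$ given by the
markings $2$ and $\infty$. On each fiber, $\CO(s_2)$ has degree $1$ on $L$ and
degree $0$ on the other components. So on each fiber it is globally generated,
with $h^0=2$ and $h^1=0$. By cohomology and base change, it defines a
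$U'$-morphism
\[
\varphi:\pi^{-1}(U')\longrightarrow\PP:=\PP\big(\pi_*\CO(s_2)\big)
\]
to a $\PP^1$-bundle. On a fiber, $\varphi$ is an isomorphism on $L$ and sends all
other components to $\varphi(a)$. Thus $U_C$ is the preimage of
$\PP^\circ:=\PP\setminus\varphi(s_\infty)$, and $U_C\to\PP^\circ$ is an isomorphism
on every geometric fiber. Both schemes are flat and of finite presentation over
$U'$, so this map is an isomorphism by \cite[17.9.5]{EGA}. The section
$\varphi(s_2)$ makes $\PP^\circ$ a line bundle over $U'$. Line bundles on
$\A_\Z^{m-3}$ are trivial, and we obtain $U_C\cong U'\times\A^1$ with a fiber
coordinate $t$ vanishing along $s_2$.

It remains to compare $t$ with $z_1$. On the generic fiber, both are affine
coordinates with the same zero. Hence $z_1=g\,t$ for a rational function $g\neq0$
on $U'$. The order of $g$ along a prime divisor $E\subseteq U'$ equals the order of
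$z_1$ along $E\times\A^1$. If $E$ meets $M_{C'}$, then $E\times\A^1$ meets $M_C$,
and this order is zero. Otherwise, $E\times\A^1$ is open in $D_I$ for some
$I=[k]\cup\{i\}\neq C$ with $2\leq k<i$. In \eqref{eq-ord}, the factors
$x_1-x_2$, $P_3$ and $P_2$ then contribute $1$, $k-2$ and $k-1$, respectively. So
the order is $1+(k-2)-(k-1)=0$ again. Hence $g$ is a unit, that is, $g=\pm1$.
\end{proof}

\section{The moduli space as a union of cells}\label{main}

By (K1) and Proposition \ref{prop-big}, each closed stratum of $\Mb_{0,n}$ contains
a dense affine space as soon as the inputs of each vertex are ordered. We now say
which strata and which orders are to be used. Let $C$ be a finite set of integers.

\begin{definition}\label{def-normal}
Let $\sigma$ be a tree on $C$. We assign a {\em key} to each of its members by
recursion. The key of a leaf $\{i\}$ is $i$, and for a vertex $v$ we put
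\[
\key_\sigma(v):=\text{the second largest of the keys of the inputs of $v$}.
\]
Since $\key_\sigma(w)\in w$ for all $w$, the inputs of a vertex have distinct keys.
We order $\inp_\sigma(v)$ by these keys. The tree $\sigma$ is {\em normal} if the
smallest input of every vertex is a leaf.
\end{definition}

Note that $\key_\sigma(w)$ depends only on $\sigma|_w$. In particular, restrictions
of normal trees are normal. For a tree $\sigma$ on $[n-1]$, we define
\[
Z_\sigma:=\gamma_\sigma\Big(\prod_{v\text{ vertex of }\sigma}U_{\inp_\sigma(v)}\Big)
\subseteq\Mb_{0,n}.
\]

\begin{theorem}\label{th-main}
Let $n\geq3$. The subschemes $Z_\sigma$, where $\sigma$ runs through the normal
trees on $[n-1]$, form a cell decomposition of $\Mb_{0,n}$ over $\Z$. If $\sigma$
has $r$ vertices, including the root, then $Z_\sigma\cong\A_\Z^{n-2-r}$.
\end{theorem}

\begin{example}\label{ex-small}
We name a tree by its vertices other than the root, and we write $134$ for
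$\{1,3,4\}$. The normal trees on $[4]$ are
\[
\emptyset;\qquad 23,\quad24,\quad34,\quad134,\quad234;\qquad(34,234).
\]
So the big cell of the quintic del Pezzo surface $\Mb_{0,5}$ is the complement of
five lines. Its coordinates are
\[
z_1=\frac{(x_1-x_2)(x_3-x_4)}{(x_2-x_3)(x_2-x_4)},\qquad
z_2=\frac{x_2-x_3}{x_3-x_4}.
\]
The remaining cells are the five affine lines
\[
D_{23}\setminus D_{234},\quad D_{24}\setminus D_{234},\quad
D_{34}\setminus D_{234},\quad D_{134}\setminus D_{34},\quad
D_{234}\setminus D_{34}
\]
and the point $D_{34}\cap D_{234}$.

On $\Mb_{0,6}$, nine of the $25$ boundary divisors meet the big cell, and the other
$16$ give the two-dimensional cells. The $16$ one-dimensional cells belong to
\[
\begin{array}{llll}
(23,45),&(24,35),&(25,34),&(34,234),\\
(35,235),&(45,245),&(45,345),&(34,2345),\\
(35,2345),&(45,2345),&(34,1345),&(35,1345),\\
(45,1345),&(345,2345),&(245,2345),&(145,1345),
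\end{array}
\]
and the point belongs to $(45,345,2345)$.
\end{example}

\begin{corollary}\label{cor-tor}
For every $n\geq3$, the scheme $\Mb_{0,n}$ has a torification over $\Z$. Moreover,
the Betti number $b_{2k}(\Mb_{0,n}(\C))$ is the number of normal trees on $[n-1]$
with $n-2-k$ vertices.
\end{corollary}

\begin{proof}
An affine space is the disjoint union of the tori obtained by prescribing which
coordinates vanish. The second claim follows from the additivity of the virtual
Poincar\'e polynomial.
\end{proof}

\begin{remark}
1) Normal trees are modelled on the normal monomials in the theory of Gr\"obner
bases for operads, due to Dotsenko and Khoroshkin \cite{DK}. There, a subtree is
labelled by its smallest leaf. With that labelling, the analogue of Theorem
\ref{th-main} fails for $n=6$, see Section \ref{app}.

2) Proposition \ref{prop-big}, applied at every vertex, gives explicit coordinates
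on all cells, and hence on all tori of Corollary \ref{cor-tor}.
\end{remark}

Whether a point $p$ lies in $Z_\sigma$ depends only on $\tau(p)$. So what remains
of Theorem \ref{th-main} is a statement about trees, which we prove in the next
section.

\section{Normal forms of trees}\label{normal}

\begin{definition}\label{def-belong}
Let $\sigma$ and $\tau$ be trees on $C$. We say that $\tau$ {\em belongs to}
$\sigma$ if $\sigma\subseteq\tau$ and if, for every vertex $v$ of $\sigma$, all
vertices of $\tau_v$ are almost initial in $\inp_\sigma(v)$.
\end{definition}

The orders used here come from the keys of $\sigma$, not from those of $\tau$. If
$\tau$ belongs to $\sigma$ and $w\in\sigma$, then $\tau|_w$ belongs to $\sigma|_w$.

\begin{proposition}\label{prop-normal}
Every tree $\tau$ on $C$ belongs to exactly one normal tree $N(\tau)$. If $\#C=1$,
then $N(\tau)=\tau$. Otherwise, let $w_1,\ldots,w_s$ be the inputs of $C$ in
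$\tau$, let $\sigma_j:=N(\tau|_{w_j})$ and $k_j:=\key_{\sigma_j}(w_j)$, and number
the inputs so that $k_1$ is the smallest of the $k_j$. Ththen
\[
N(\tau)=
\begin{cases}
\{C\}\cup\sigma_1\cup\ldots\cup\sigma_s&\text{if $w_1$ is a leaf,}\\
\big(\{C\}\cup\sigma_1\cup\ldots\cup\sigma_s\big)\setminus\{w_1\}&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We use induction on $\#C$, the case $\#C=1$ being trivial. Let $\sigma$ denote the
tree on the right hand side. The keys of its members other than $C$ agree with
their keys in the respective $\sig_j$.

{\em Existence.} If $w_1$ is a leaf, then the inputs of $C$ in $\sigma$ are the
$w_j$, and the smallest one is $w_1$. So $\sigma$ is normal, and $\tau$ belongs to
it.

Assume that $w_1$ is a vertex, and put $A:=\inp_{\sigma_1}(w_1)$. Then
\[
\inp_\sigma(C)=A\sqcup\{w_2,\ldots,w_s\}.
\]
The second largest key in $A$ is $k_1$, which is smaller than $k_2,\ldots,k_s$. By
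Lemma \ref{lem-initial}(1), the set $A$ is almost initial in $\inp_\sigma(C)$. In
particular, the smallest input of $C$ is the smallest element of $A$. This is a
leaf because $\sigma_1$ is normal. Hence $\sigma$ is normal.

To see that $\tau$ belongs to $\sigma$, only the condition at the vertex $C$ has
to be checked. The vertices of $\tau_C$ other than its root are almost initial
subsets of $A$, since $\tau|_{w_1}$ belongs to $\sigma_1$. By Lemma
\ref{lem-initial}(3), they are almost initial in $\inp_\sigma(C)$.

{\em Uniqueness.} Suppose that $\tau$ belongs to a normal tree $\rho$. Put
$B:=\inp_\rho(C)$, and form the tree $\tau_C$ on $B$ with respect to $\rho$. All its
vertices contain $\min B$, so they form a chain.

If $B$ is the only vertex of $\tau_C$, then $B=\{w_1,\ldots,w_s\}$. By induction,
$\rho|_{w_j}=\sigma_j$ for all $j$. Since $\rho$ is normal, $w_1$ is a leaf, and
therefore $\rho=\sigma$.

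Otherwise, let $A\subsetneq B$ be the largest vertex of $\tau_C$ different from
$B$, and let $w\in\tau$ be the union of its elements. The inputs of $C$ in $\tau$
are then $w$ and the elements of $B\setminus A$. Say $w=w_j$. By induction,
$\rho|_{w_l}=\sigma_l$ for $l\neq j$. Consider the tree
\[
\rho':=\{w\}\cup\{u\in\rho\mid u\subseteq w\}
\]
on $w$. The set of inputs of its root is $A$, with the order induced from $B$.
Since $\min A=\min B$ is a leaf, $\rho'$ is normal. By Lemma \ref{lem-initial}(2),
the tree $\tau|_w$ belongs to $\rho'$. So $\rho'=\sigma_j$ by induction. In
particular, $k_j$ is the second largest key in $A$. As $A$ is almost initial in
$B$, this key is smaller than all keys in $B\setminus A$, which are the $k_l$ with
$l\neq j$. Thus $j=1$, the input $w_1$ is a vertex, and $\rho=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By (K1) and Proposition \ref{prop-big}, each $Z_\sigma$ is a locally closed
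subscheme isomorphic to an affine space over $\Z$. If $\sigma$ has $r$ vertices,
then its dimension is
\[
\sum_v\big(\#\inp_\sigma(v)-2\big)=(n-2)-r,
\]
because each of the $n-1$ leaves and each of the $r-1$ vertices other than the
root is an input exactly once. Again by (K1), a point $p\in\Mb_{0,n}$ lies in
$Z_\sigma$ if and only if $\tau(p)$ belongs to $\sigma$. By Proposition
\ref{prop-normal}, this happens for exactly one normal tree $\sigma$.
\end{proof}

\section{The spaces $T_{d,n}$ and $X[n]$}\label{FM}

In this section, we work over an algebraically closed field $\kk$. By base change,
Theorem \ref{th-main} holds over $\kk$. Note also that a product of varieties with
cell decompositions has a cell decomposition.

\begin{lemma}\label{lem-BB}
Let $\Gm$ act on a smooth projective, possibly disconnected, variety $Y$. If the
fixed locus has a cell decomposition, then so does $Y$.
\end{lemma}

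\begin{proof}
By \cite{BB}, the fixed locus is smooth, and $Y$ is the disjoint union of locally
closed subvarieties $Y_F^+$, one for each component $F$ of the fixed locus, with
Zariski locally trivial fibrations $Y_F^+\to F$ in affine spaces. Over an affine
base, such a fibration is isomorphic to a vector bundle \cite{BCW}. Over an affine
space, it is therefore trivial by the Quillen--Suslin theorem \cite{Quillen}. So
the preimages of the cells of $F$ are affine spaces.
\end{proof}

Let $V=\kk^d$ and $\#C\geq2$. The space $T_d(C)$ of Chen, Gibney and Krashen
\cite{CGK} is the smooth projective variety of all tuples of lines
$\ell_I\subseteq V^I/V$, indexed by the subsets $I\subseteq C$ with $\#I\geq2$,
such that the restriction map sends $\ell_J$ into $\ell_I$ whenever $I\subseteq J$.
One has $T_{d,n}=T_d([n])$ and $T_1(C)\cong\Mb_C$.

A point of $T_d(C)$ amounts to a tree $\tau$ on $C$ together with a {\em screen} at
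every vertex $v$. This is a configuration of distinct points of $V$, indexed by
$\inp_\tau(v)$, up to translation and scaling. Indeed, starting from $v=C$, the
inputs of $v$ are the classes of indices at which a generator of $\ell_v$ takes
equal values, and these lines $\ell_v$ determine all the others. As in (K1), there
are closed embeddings $\prod_vT_d(\inp_\sigma(v))\hookrightarrow T_d(C)$. Moreover,
every line in $V$ induces a closed embedding $\Mb_C=T_1(C)\hookrightarrow T_d(C)$.

If $X$ is smooth and projective of dimension $d$, then so is the Fulton--MacPherson
space $X[n]$, of dimension $dn$. The reduced fiber of $X[n]\to X^n$ over
$(p_1,\ldots,p_n)$ is the product of the spaces $T_d(C)$, where $C$ runs through the
classes of at least two indices with equal $p_i$, and where $V$ is the tangent
space at the corresponding point \cite{FM,CGK}.

\begin{theorem}\label{th-FM}
The varieties $T_{d,n}$ have cell decompositions for all $d\geq1$ and $n\geq2$. The
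same holds for $X[n]$ whenever $X$ is a smooth projective variety carrying a
$\Gm$-action with finitely many fixed points.
\end{theorem}

\begin{proof}
Let $H\subseteq\mathrm{GL}(V)$ be the diagonal torus, and let $\lambda:\Gm\to H$
have pairwise distinct weights. A point of $T_d(C)$ is fixed by $\lambda$ if and
only if each $\ell_v$ lies in a weight space. This means that every screen lies on
a line parallel to a coordinate axis. In particular, $\lambda$ and $H$ have the
same fixed points.

Given a fixed point, color each vertex of its tree by the corresponding axis. Then
delete all vertices which have the same color as the vertex of which they are an
input. The result is a colored tree $\sigma$ in which adjacent vertices have
different colors. The fixed points leading to a given colored tree $\sigma$ form
the image of the closed embedding
\[
\prod_v\Mb_{\inp_\sigma(v)}\hookrightarrow\prod_vT_d(\inp_\sigma(v))
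\hookrightarrow T_d(C),
\]
where the first map uses the axis of $v$ in the factor belonging to $v$. These
images are closed and pairwise disjoint, and the fixed locus is reduced. So it is
a disjoint union of products of spaces $\Mb_{0,k}$. Theorem \ref{th-main} and Lemma
\ref{lem-BB} now give the first claim.

More generally, let $\mu:\Gm\to H$ be arbitrary. Then $T_d(C)^\mu$ is smooth,
projective and stable under $H$, and its fixed locus under $\lambda$ is $T_d(C)^H$.
Hence $T_d(C)^\mu$ has a cell decomposition, too.

Finally, the fixed locus of $X[n]$ lies over finitely many points of $X^n$.
Diagonalizing the action on the tangent spaces at the fixed points of $X$, we see
that it is a disjoint union of products of varieties $T_d(C)^\mu$. We conclude by
Lemma \ref{lem-BB}.
\end{proof}

\section{Appendix: Two limits of the construction}\label{app}

First, we explain why the keys cannot be replaced by smallest leaves. Suppose that
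all inputs were ordered by their smallest elements, and let
$W\subseteq\Mb_{0,6}$ be the open set where every vertex of $\tau(p)$ contains $1$.
Almost initial sets contain the minimum, so each $Z_\sigma$ would either lie in $W$
or be disjoint from it. The description of the fibers in the proof of Proposition
\ref{prop-big} shows that forgetting $1$ maps $W$, with fibers $\A^1$, onto the
complement of the three points $D_{ab}\cap D_{cd}$ of $\Mb_{\{2,3,4,5\}}$, where
$\{a,b,c,d\}=\{2,3,4,5\}$. Thus
\[
\#W(\F_q)=q\,(q^2+5q+1-3)=q^3+5q^2-2q.
\]
Because of the negative coefficient, $W$ is not a disjoint union of affine spaces.

Second, the closures of our cells meet each other cyclically.

\begin{proposition}\label{prop-cycle}
For $n\geq7$, the cell decomposition of Theorem \ref{th-main} is not an affine
paving.
\end{proposition}

\begin{proof}
We use the notation of Example \ref{ex-small}. The trees $134$, $34$, $1256$ and
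$25$ are normal, and the closures of their cells are the corresponding boundary
divisors. Proposition \ref{prop-normal} gives
\[
\begin{array}{ll}
N(34,134)=34,&\qquad N(34,1256)=1256,\\
N(25,1256)=25,&\qquad N(25,134)=134.
\end{array}
\]
Hence, in the cyclic sequence $Z_{134},Z_{34},Z_{1256},Z_{25}$, the closure of each
cell meets the next cell. In a paving, each of these cells would have to be
numbered after its successor, which is impossible.
\end{proof}

\begin{problem}
Does $\Mb_{0,n}$ admit an affine paving for every $n$? If so, can its cells be
chosen to be unions of strata?
\end{problem}

\end{document}
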